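\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Q{\mathcal{Q}}
\def\I{\mathcal{I}}
\def\SH{\hat{\mathcal{S}}}
\def\RR{{\bf R}}
\def\LL{{\bf L}}

\DeclareMathOperator{\gv}{gv}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

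\begin{document}

\title{A Brill--Noether theorem for $M$-regular sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{\bf Introduction}

The purpose of this paper is to show that the generation properties of an $M$-regular sheaf on an abelian variety improve with the codimension of its support, and to find the sharp rate at which they do so. As a consequence, several basic facts about line bundles on curves extend to irregular varieties of any dimension. For example, let $Y$ be a smooth $n$-fold in a simple abelian variety of dimension at least $3n+2$. Then a general topologically trivial twist of the canonical bundle of $Y$ is already very ample.

Let $X$ be a complex abelian variety of dimension $g$, with dual $\hat X$, and let $P_\xi$ be the line bundle corresponding to $\xi\in\hat X$. For a coherent sheaf $\F$ on $X$ one considers the cohomological support loci and the \emph{generic vanishing index}
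$$V^i(\F)=\{\xi\in\hat X~|~H^i(\F\otimes P_\xi)\neq0\},\qquad \gv(\F)=\min_{i>0}\,\{\codim V^i(\F)-i\}.$$
The sheaf is \emph{$M$-regular} if $\gv(\F)\geq1$. It satisfies the Index Theorem (I.T.) with index $0$ if all these loci are empty, that is if $\gv(\F)=\infty$.

The theory of Pareschi and Popa \cite{pp1} rests on the continuous global generation of $M$-regular sheaves: given a surjection $\F\to\CC(x)$, the $\xi$ for which it kills $H^0(\F\otimes P_\xi)$ lie in a proper closed subset of $\hat X$. For a principal polarization this subset is a divisor, so in general nothing more can be said. This is why one needs two factors for global generation and three for very ampleness. But for a line bundle of degree $2g-1$ on a curve in its Jacobian, the subset is a single point.

The difference between these two cases is measured by an invariant of the support. For an irreducible subvariety $Z\subset X$, let $\langle Z\rangle$ be the abelian subvariety generated by $Z-Z$. We define the \emph{defect} of a closed subset $Y\subset X$ to be
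$$\delta(Y)=\min\,\{\dim\langle Z\rangle-\dim Z~|~Z\subset Y{\rm~irreducible},~\dim Z>0\}.$$
If $X$ is simple and $\dim Y>0$, this is just the codimension of $Y$. The main result is the following.

\begin{introtheorem}{\bf (Brill--Noether bound)}
Let $\F$ be a coherent sheaf on $X$, and put
$$r(\F)=\min\,\{\gv(\F),~\delta(\Supp\F)+1\}.$$
Then every subsheaf $\F'\subset\F$ of finite colength $k$ satisfies $\gv(\F')\geq r(\F)-k$. In particular, the sections of $\F\otimes P_\xi$ surject onto a given quotient of length $k$ for all $\xi$ outside a closed subset of codimension at least $r(\F)-k+1$.
\end{introtheorem}

\noindent
Continuous global generation is the case $r(\F)=k=1$. Near the other extreme we obtain a bound which does not involve $g$.

\begin{introcorollary}
Assume that $X$ is simple, and that $\F$ satisfies I.T. with index $0$ and has support of dimension $n>0$. Then a quotient of length $k$ imposes independent conditions on $H^0(\F\otimes P_\xi)$, except for a set of $\xi$ of dimension at most $n+k-2$.
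\end{introcorollary}

\noindent
The bound is attained on the subvarieties $W_n$ of Jacobians, for all $n$ and $k$ (cf. \S4).

Turning to applications, let $Y$ be a smooth projective variety of dimension $n$ and irregularity $q$, and write $\delta(Y)$ for the defect of its Albanese image. When the Albanese map is finite and $L$ is big and nef, it is shown in \cite{pp1} that the square of $\omega_Y\otimes L$ is globally generated and its cube is very ample. If the defect is large, the first power suffices after a general twist. For curves this is a case of Halphen's theorem (\cite{hartshorne} IV.6.1).

\begin{introtheorem}{\bf (Generalized Halphen Theorem)}
Assume that the Albanese map of $Y$ is finite. Let $L$ be a big and nef line bundle, and let $\alpha\in\Pic^0(Y)$ be general.
\newline\noindent
(i) $\omega_Y\otimes L\otimes\alpha$ is globally generated if $\delta(Y)\geq n$, and very ample if $\delta(Y)\geq2n+1$.
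\newline\noindent
(ii) $\omega_Y\otimes\alpha$ is globally generated if $\delta(Y)\geq n+1$, and very ample if $\delta(Y)\geq2n+2$.
\end{introtheorem}

\noindent
If $\Alb(Y)$ is simple, the four conditions read $q\geq2n$, $q\geq3n+1$, $q\geq2n+1$ and $q\geq3n+2$. The two bounds for global generation are optimal in every dimension. The two for very ampleness are optimal for curves, and we do not know the best bounds for $n>1$.

Part (i) should be compared with Fujita's conjectures. For $L$ ample, they predict that $\omega_Y\otimes L^{\otimes m}$ is globally generated for $m\geq n+1$ (see the recent preprint \cite{fujita}) and very ample for $m\geq n+2$. In the range of (i), both conclusions hold for any given $m\geq1$, provided that $L$ is general in its algebraic equivalence class. The proviso is necessary: however large the defect, there are special $L$ for which Fujita's bounds cannot be lowered (Example \ref{special}). We do not prove the very ampleness conjecture for special $L$.

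There is a birational counterpart, with no hypothesis on special subvarieties.

\begin{introtheorem}{\bf (Paracanonical maps)}
Let $Y$ be of maximal Albanese dimension, with no irregular fibrations. If $q\geq2n+2$, then $|\omega_Y\otimes\alpha|$ defines a birational map for general $\alpha\in\Pic^0(Y)$.
\end{introtheorem}

\noindent
The earlier birationality results that we know of involve either a multiple of $\omega_Y$ or a cover of $Y$. Following work of Chen and Hacon \cite{ch}, the tricanonical map of a variety of general type and maximal Albanese dimension was shown to be birational in \cite{jlt}. The bicanonical map is birational when $\gv(\omega_Y)\geq2$, by \cite{blnp} and \cite{lahoz}. The paracanonical maps of the \'etale covers induced by multiplication by large integers are studied in \cite{bps}.

The main theorem also has consequences which require no general twist. Recall that a line bundle is $k$-very ample if its sections separate all subschemes of length $k+1$.

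\begin{introtheorem}{\bf (Higher order Lefschetz Theorem)}
Assume that the Albanese map of $Y$ is finite. Let $\delta=\delta(Y)$ and $m\geq2$.
\newline\noindent
(i) If $L_1,\ldots,L_m$ are big and nef, then $\omega_Y^{\otimes m}\otimes L_1\otimes\ldots\otimes L_m$ is $k$-very ample for $k=(m-1)(2\delta+1)-1$.
\newline\noindent
(ii) If $\delta\geq1$, then $\omega_Y^{\otimes m}$ is $k$-very ample for $k=2\delta(m-1)-2$. In particular $\omega_Y^{\otimes2}$ is very ample as soon as $\delta\geq2$.
\newline\noindent
Both bounds are optimal for all values of $n$, $\delta$ and $m$.
\end{introtheorem}

\noindent
On an abelian variety $\delta=0$, and (i) is Lefschetz's theorem, in the higher order form which follows from \cite{bs}. On a curve of genus $g$ we have $\delta=g-1$, and for $\deg L_i=1$ it is the $k$-very ampleness of line bundles of degree $2g+k$. Part (ii) refines the very ampleness of $\omega_Y^{\otimes3}$ proved in \cite{pp3}, and is a biregular analogue of the result of \cite{lahoz}.

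Several of the ideas used here come from earlier work. The study of $\F\to\CC(x)$ through its Fourier transform, and the use of codimension estimates to reduce to the zeroth cohomology sheaf, go back to \cite{pp1}. The index $\gv$ and its relation with depth are from \cite{cdf}. The question of whether the bad set of twists contains a divisor is central in \cite{blnp} and \cite{lahoz}. Generation by subvarieties of $\hat X$ was introduced by Pareschi \cite{pareschi}, and the word ``defect'' is borrowed from Pink \cite{pink}. The new step is to apply the theorem of Green and Lazarsfeld \cite{gl} \emph{to the bad set of twists itself}. If that set were too large, the transform of the structure sheaf of its desingularization would have too much depth along $\Supp\F$.

The main theorem is proved in Section 2. Section 3 contains its first consequences for sheaves, including a higher order form of the $M$-regularity criterion. In Section 4 we use the $W_d$'s to show that the bounds are attained. Section 5 treats general twists of adjoint and canonical bundles, also when the Albanese fibers have positive dimension. Section 6 is devoted to higher order embeddings.

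\noindent
\textbf{Background and notation.}
We work over $\CC$. Throughout, $X$ is an abelian variety of dimension $g$ and $\mathcal P$ is the normalized Poincar\'e bundle on $X\times\hat X$. The empty set has codimension $\infty$, and the minimum of the empty set is $\infty$. By \cite{mukai} Theorem 2.2, the Fourier functor
$$\RR\SH:{\bf D}(X)\to{\bf D}(\hat X),\qquad \RR\SH(\F)=\RR p_{2*}(p_1^*\F\otimes\mathcal P),$$
is an equivalence of bounded derived categories of coherent sheaves, with quasi-inverse
$$\Psi(\G)=\RR p_{1*}(p_2^*\G\otimes\mathcal P^\vee)[g].$$
We have $\RR\SH(\CC(0))=\OO_{\hat X}$, and by base change $\Supp R^i\SH(\F)\subset V^i(\F)$. On the open set
$$\Omega(\F)=\hat X\setminus\bigcup_{i>0}V^i(\F)$$
the sheaf $R^0\SH(\F)$ is locally free, with fibers $H^0(\F\otimes P_\xi)$.

\section{\bf The defect and the generic vanishing index}

\noindent
We will need the defect in a local form.

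\begin{definition}
Let $Y\subset X$ be a closed subset and $x\in Y$. The \emph{defect of $Y$ at $x$}, denoted $\delta(Y,x)$, is the minimum of $\dim\langle Z\rangle-\dim Z$ over all irreducible closed $Z\subset Y$ of positive dimension containing $x$. Thus $\delta(Y)=\min_x\delta(Y,x)$.
\end{definition}

\begin{example}\label{defects}
We have $\delta(Y,x)=0$ if and only if $Y$ contains a translate of a nonzero abelian subvariety through $x$. Next, let $C$ be a curve of genus $\gamma\geq1$. Then $C^n\subset J(C)^n$ has defect $\gamma-1$. Indeed, a $d$-dimensional $Z\subset C^n$ surjects onto some $C^d$, so that $\dim\langle Z\rangle-d\geq d(\gamma-1)$, and a factor $C$ gives the value $\gamma-1$.
\end{example}

\begin{theorem}\label{main}
Let $\F$ be a coherent sheaf on $X$ whose support is contained in a closed set $Y$, and let $\F'\subset\F$ be a subsheaf such that $\F/\F'$ has finite length $k$. Let $r$ be an integer such that
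$$\gv(\F)\geq r\qquad{\rm and}\qquad\delta(Y,x)\geq r-1{\rm~~for~all~}x\in\Supp(\F/\F').$$
Then $\gv(\F')\geq r-k$. In particular the map $H^0(\F\otimes P_\xi)\to H^0((\F/\F')\otimes P_\xi)$ is surjective outside the closed set $V^1(\F')$, of codimension at least $r-k+1$.
\end{theorem}

The proof takes up the remainder of the section. We will test the quotient map against a subvariety of $\hat X$, using a local vanishing statement on $X$ (Proposition \ref{local}) and a global one on $\hat X$ (Lemma \ref{global}).

We use \cite{gl} Theorem 0.1 in the following form. Let $T$ be a smooth projective variety, and let $V$ be an irreducible component of $\{P\in\Pic^0(T)~|~H^i(T,P)\neq0\}$. Then there is a surjective morphism $h:T\to N$ with connected fibers, with $N$ normal of dimension at most $i$, such that $V$ is contained in a translate of $h^*\Pic^0(N)$.

\begin{lemma}\label{GL}
Let $f:T\to A$ be a morphism from a smooth projective variety to an abelian variety. Let $Z\subset\Pic^0(A)$ be an irreducible closed subset such that $H^i(T,f^*P)\neq0$ for all $P\in Z$. Denote by $A\to A_Z$ the quotient dual to $\langle Z\rangle\subset\Pic^0(A)$. Then the image of $T$ in $A_Z$ has dimension at most $i$.
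\end{lemma}

\begin{proof}
Choose a component $V$ as above containing $f^*Z$, and the corresponding $h:T\to N$. Then $f^*\langle Z\rangle\subset h^*\Pic^0(N)$. So every element of $\langle Z\rangle=\Pic^0(A_Z)$ becomes trivial on a general fiber $G$ of $h$. Dually, $\Alb(G)\to A_Z$ is zero. Therefore $T\to A_Z$ contracts $G$, and its image has dimension at most $\dim N$.
\end{proof}

For the next two statements, let $\Sigma\subset\hat X$ be an irreducible closed subvariety of codimension $c$ and dimension $s=g-c$. Let $\pi:T\to\hat X$ be a projective desingularization of $\Sigma$, followed by the inclusion. We put
\begin{equation}\label{defU}
U:=\Psi(\RR\pi_*\OO_T)\cong\RR p_{1*}\big(({\rm id}\times\pi)^*\mathcal P^\vee\big)[g].
\end{equation}

\begin{proposition}\label{local}
Let $Y\subset X$ be a closed set containing $0$, with $\delta(Y,0)\geq c$, and let $R=\OO_{X,0}$. Then for every coherent sheaf $\G$ with support in $Y$ we have
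$$\Ext^i_R(\G_0,U_0)=0\quad{\rm for~all~}i<0.$$
\end{proposition}

\begin{proof}
Let $\mathfrak p\subset R$ be a prime in the support of $\G_0$. It corresponds to an irreducible closed set $Z$ with $0\in Z\subset Y$. Write $d=\dim Z$, and let $\kappa$ be the function field of $Z$.

\noindent
\emph{Claim.} {\it $\Ext^i_{R_{\mathfrak p}}(\kappa,U_{\mathfrak p})=0$ for $i<0$.}

\noindent
The ring $R_{\mathfrak p}$ is regular of dimension $g-d$. The self-duality of the Koszul complex, and base change in (\ref{defU}), give
$$\RR\!\Hom_{R_{\mathfrak p}}(\kappa,U_{\mathfrak p})\cong(\kappa\otimes^{\LL}U_{\mathfrak p})[d-g]\cong\RR\Gamma(T_\kappa,\mathcal P^\vee)[d].$$
So we have to see that $H^j(T_\kappa,\mathcal P^\vee)\neq0$ implies $j\geq d$. This is clear if $d=0$. If $d>0$, semicontinuity shows that $H^j(T,\pi^*P^\vee)\neq0$ for all $P\in Z\subset X=\Pic^0(\hat X)$. By Lemma \ref{GL}, applied to $-Z$, the image of $\Sigma$ in the dual of $\langle Z\rangle$ has dimension at most $j$. The projection from $\hat X$ onto this dual has fibers of dimension $g-\dim\langle Z\rangle$. Hence
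$$j\geq(g-c)-(g-\dim\langle Z\rangle)\geq\dim\langle Z\rangle-\delta(Y,0)\geq d,$$
which proves the Claim.

Now let $K=\RR\!\Hom_R(\G_0,U_0)$, a bounded complex with finitely generated cohomology. If $K\neq0$, let $i$ be the least integer with $H^i(K)\neq0$, and let $\mathfrak p$ be an associated prime of $H^i(K)$. It lies in the support of $\G_0$. With $\kappa$ as above, the minimality of $i$ gives
$$\Ext^i_{R_{\mathfrak p}}(\kappa,K_{\mathfrak p})=\Hom_{R_{\mathfrak p}}(\kappa,H^i(K)_{\mathfrak p})\neq0.$$
On the other hand, by adjunction,
$$\RR\!\Hom(\kappa,K_{\mathfrak p})\cong\RR\!\Hom\big(\G_{\mathfrak p},\RR\!\Hom(\kappa,U_{\mathfrak p})\big).$$
By the Claim the right hand side has no cohomology in negative degrees. Thus $i\geq0$.
\end{proof}

\begin{lemma}\label{global}
If $\G$ is a coherent sheaf on $\hat X$ with $\dim\Supp\G<s-j$, then
$$\Hom_{{\bf D}(\hat X)}(\G,\RR\pi_*\OO_T[j])=0.$$
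\end{lemma}

\begin{proof}
By adjunction and Serre duality on $T$, this space is dual to $H^{s-j}(T,\LL\pi^*\G\otimes\omega_T)$. By the projection formula and Grauert--Riemenschneider vanishing, the latter is $H^{s-j}(\hat X,\G\otimes^{\LL}\pi_*\omega_T)$. The cohomology sheaves of $\G\otimes^{\LL}\pi_*\omega_T$ lie in degrees $\leq0$ and are supported on $\Supp\G$. So its hypercohomology vanishes in degrees greater than $\dim\Supp\G$.
\end{proof}

\begin{proof}(\emph{of Theorem \ref{main}})
One can pass from $\F$ to $\F'$ by $k$ steps of colength one, lowering $r$ by one each time. So it is enough to treat $k=1$. Translations do not change the loci $V^i$, so we may assume that there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\F'\longrightarrow\F\buildrel e\over\longrightarrow\CC(0)\longrightarrow0.
\end{equation}
For $i\geq2$ we have $V^i(\F')=V^i(\F)$. We must therefore show that $\codim V^1(\F')\geq r$.

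Suppose that $V^1(\F')$ has a component $\Sigma$ of codimension $c\leq r-1$, and define $s$, $\pi$, $T$ and $U$ as above. Since $\gv(\F)\geq c+1$, we have
\begin{equation}\label{dims}
\dim V^j(\F)<s-j\quad{\rm for~all~}j>0.
\end{equation}
In particular $\Sigma$ meets $\Omega(\F)$. For $\xi\in\Sigma\cap\Omega(\F)$ we have $H^1(\F\otimes P_\xi)=0$ and $H^1(\F'\otimes P_\xi)\neq0$, so $e$ induces the zero map on $H^0(\F\otimes P_\xi)$.

\noindent
\emph{Claim.} {\it Let $\eta:\OO_{\hat X}\to\RR\pi_*\OO_T$ be the natural map. Then the composition}
$$\phi=\eta\circ\RR\SH(e):\RR\SH(\F)\longrightarrow\OO_{\hat X}\longrightarrow\RR\pi_*\OO_T$$
{\it is zero in ${\bf D}(\hat X)$.}

\noindent
By (\ref{dims}) and Lemma \ref{global}, there are no nonzero morphisms $R^j\SH(\F)[-j]\to\RR\pi_*\OO_T$ for $j>0$. Hence there are none from the truncation $\tau_{\geq1}\RR\SH(\F)$. It follows that the restriction map
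$$\Hom(\RR\SH(\F),\RR\pi_*\OO_T)\longrightarrow\Hom(R^0\SH(\F),\RR\pi_*\OO_T)=\Hom(\pi^*R^0\SH(\F),\OO_T)$$
is injective. The image of $\phi$ is a homomorphism $\pi^*R^0\SH(\F)\to\OO_T$ which vanishes at every point of the dense open set $\pi^{-1}(\Omega(\F))$. As $T$ is integral, this homomorphism is zero. The Claim follows.

Applying $\Psi$, we obtain a morphism $u=\Psi(\eta):\CC(0)\to U$ with $u\circ e=0$. It is nonzero, since $\eta$ is nonzero and $\Psi$ is an equivalence. It remains nonzero after localizing at $0$, because
$$\Hom_{{\bf D}(X)}(\CC(0),U)=\Ext^0_R(\CC(0),U_0),\qquad R=\OO_{X,0}.$$
Now (\ref{seq}) gives an exact sequence
$$\Ext^{-1}_R(\F'_0,U_0)\longrightarrow\Ext^0_R(\CC(0),U_0)\buildrel{\circ\,e}\over\longrightarrow\Ext^0_R(\F_0,U_0).$$
As $\delta(Y,0)\geq r-1\geq c$, the first term vanishes by Proposition \ref{local}. So $u=0$, a contradiction.
\end{proof}

\section{\bf First applications to the generation of sheaves}

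\noindent
As in the introduction, we write $r(\F)=\min\{\gv(\F),\delta(\Supp\F)+1\}$, so that $\F$ is $M$-regular exactly when $r(\F)\geq1$. The case $k=1$ of Theorem \ref{main} says that, in the language of \cite{pareschi}, $\F$ is generated by every subvariety of $\hat X$ of codimension less than $r(\F)$.

\begin{corollary}\label{generation}
Let $\Sigma\subset\hat X$ be an irreducible locally closed subset of codimension less than $r(\F)$. Then the sum of evaluation maps
$$\bigoplus_{\xi\in\Sigma}H^0(\F\otimes P_\xi)\otimes P_\xi^\vee\longrightarrow\F$$
is surjective.
\end{corollary}

\begin{proof}
Otherwise its image lies in a subsheaf $\F'$ of colength one. Then $\Sigma\subset V^1(\F')$, contrary to Theorem \ref{main}.
\end{proof}

If $r(\F)$ is large enough, a single twist will do. Let $\PP(\F)={\rm Proj}({\rm Sym}\,\F)$ be the scheme of quotients of $\F$ of length one.

\begin{corollary}\label{single}
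If $\F\neq0$ and $r(\F)>\dim\PP(\F)$, then $\F\otimes P_\xi$ is globally generated for general $\xi$.
\end{corollary}

\begin{proof}
The pairs $(e,\xi)\in\PP(\F)\times\Omega(\F)$ such that $e$ kills $H^0(\F\otimes P_\xi)$ form a closed subset. Its fibers over $\PP(\F)$ have dimension at most $g-r(\F)$. So it has dimension less than $g$, and does not dominate $\hat X$.
\end{proof}

\begin{example}
Let $F$ be a vector bundle of rank $\rho$ on an $n$-dimensional subvariety of a simple abelian variety, satisfying I.T. with index $0$. If $g\geq2n+\rho-1$, then a general twist of $F$ is globally generated.
\end{example}

\noindent
\textbf{A higher order $M$-regularity criterion.}
To obtain statements valid for all twists, we extend continuous global generation to quotients of greater length. Let $a:Y\to X$ be a finite morphism from a projective scheme. We keep the notation $P_\xi$ for $a^*P_\xi$.

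\begin{definition}
A coherent sheaf $\F$ on $Y$ is \emph{$k$-generated} if $H^0(\F)\to H^0(\Q)$ is surjective for every quotient $\F\to\Q$ of length at most $k$. It is \emph{continuously $k$-generated} if, for every such quotient, $H^0(\F\otimes P_\xi)\to H^0(\Q\otimes P_\xi)$ is surjective for $\xi$ in a dense open subset of $\hat X$, which may depend on $\Q$.
\end{definition}

\noindent
For line bundles, $k$-generated means $(k-1)$-very ample. Since $a_*$ is exact and preserves lengths, Theorem \ref{main} shows that
\begin{equation}\label{cont}
\F{\rm~is~continuously~}k{\mbox{-}\rm generated~for~}k\leq r(a_*\F).
\end{equation}

\begin{proposition}\label{product}
Let $\F$ be a continuously $k$-generated sheaf and $L$ a continuously $l$-generated line bundle on $Y$, with $k,l\geq1$. Then $\F\otimes L\otimes P_\zeta$ is $(k+l-1)$-generated for every $\zeta\in\hat X$.
\end{proposition}

\begin{proof}
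The hypothesis on $L$ is not affected by twisting, so we can take $\zeta=0$. Let $\F\to\Q$ be a quotient of the least possible finite length $m$ for which $H^0(\F\otimes L)\to H^0(\Q\otimes L)$ is not surjective. We must show that $m\geq k+l$.

Let $\Gamma\subset Y$ be the finite subscheme defined by the annihilator of $\Q$, and trivialize $L$ on $\Gamma$. There is a nonzero linear form $\lambda$ on $H^0(\Q)$ which vanishes on the image of $H^0(\F\otimes L)$. By minimality, its kernel contains no nonzero submodule. Hence the pairing
$$H^0(\Q)\times H^0(\OO_\Gamma)\longrightarrow\CC,\qquad(v,w)\mapsto\lambda(wv),$$
is nondegenerate on both sides. In particular $\Gamma$ has length $m$.

Take $\xi$ general, and trivialize $P_\xi$ on $\Gamma$. Let $V\subset H^0(\Q)$ and $W\subset H^0(\OO_\Gamma)$ be the images of $H^0(\F\otimes P_\xi)$ and $H^0(L\otimes P_\xi^\vee)$. Applying the hypotheses to suitable quotients of $\Q$ and $\OO_\Gamma$, we get $\dim V\geq\min(m,k)$ and $\dim W\geq\min(m,l)$. But $V$ and $W$ are orthogonal, since their products come from $H^0(\F\otimes L)$. So $\min(m,k)+\min(m,l)\leq m$. Both terms are positive, so neither equals $m$, and $k+l\leq m$.
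\end{proof}

\begin{corollary}\label{criterion}
Let $\F$ be a coherent sheaf and $L$ a line bundle on a subvariety of $X$, both $M$-regular. Then $\F\otimes L$ is $(r(\F)+r(L)-1)$-generated.
\end{corollary}

\noindent
The criterion of \cite{pp1} Theorem 2.4 is the assertion that $\F\otimes L$ is $1$-generated. Taking for $L$ a polarization $\OO_X(\Theta)$, we also get a refinement of the Theta-regularity criterion: if $\F(-\Theta)$ is $M$-regular, then $\F$ is $r(\F(-\Theta))$-generated.

\section{\bf The $W_d$'s in Jacobians and the optimality of the bounds}

Let $C$ be a very general curve of genus $g\geq2n-1$, where $n\geq1$. Its Jacobian is simple, and its gonality is greater than $n$. So an Abel--Jacobi map identifies the symmetric product $Y=C_n$ with $W_n\subset J(C)=\Alb(Y)$, and $\delta(Y)=g-n$.

We recall some standard facts (cf. \cite{acgh}, \cite{el}). For a line bundle $N$ on $C$, let $N^{[n]}$ be the vector bundle on $C_n$ with fiber $H^0(N|_D)$ at $D$. Then
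$$H^0(\det N^{[n]})=\wedge^nH^0(C,N).$$
Evaluation at $D$ is the $n$-th exterior power of $H^0(N)\to H^0(N|_D)$. Fix $p\in C$, and let $L$ be the ample line bundle associated with the divisor $p+C_{n-1}$. Identifying $\Pic^0(C)$ with $\Pic^0(Y)$, we have
$$\omega_Y\otimes L^{\otimes m}\otimes\alpha\cong\det(\omega_C(mp)\otimes\alpha)^{[n]}.$$
By Kodaira vanishing, $\omega_Y\otimes L$ satisfies I.T. with index $0$, so that $r(\omega_Y\otimes L)=g-n+1$.

\begin{proposition}\label{sharp}
Let $\F=\omega_Y\otimes L$. For every $1\leq k\leq g-n+2$ there is a set $\Gamma\subset Y$ of $k$ points such that
$$\dim V^1(\F\otimes\I_\Gamma)=n+k-2\qquad{\rm and}\qquad\gv(\F\otimes\I_\Gamma)=r(\F)-k.$$
\end{proposition}

\begin{proof}
Take a reduced divisor $E=D_0+x_1+\ldots+x_k$ on $C$ with $\deg D_0=n-1$, and let $\Gamma=\{D_0+x_1,\ldots,D_0+x_k\}$. Put $N=\omega_C(p)\otimes\alpha$, so that $H^1(N)=0$. Suppose that $H^1(N(-E))\neq0$. Then the evaluation functionals $\epsilon_x\in H^0(N)^\vee$, for $x\in E$, are linearly dependent.

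The evaluation functionals at the points of $\Gamma$ are the $w\wedge\epsilon_{x_i}$, where $w=\wedge_{x\in D_0}\epsilon_x$. These are dependent too. This is clear if $w=0$, and otherwise it follows by wedging a relation with $w$. Therefore $V^1(\F\otimes\I_\Gamma)$ contains
$$\{\alpha~|~H^0(\OO_C(E-p)\otimes\alpha^{-1})\neq0\},$$
which is a translate of $-W_{n+k-2}$. The opposite inequalities are given by Theorem \ref{main}.
\end{proof}

\noindent
The same argument with $N=\omega_C\otimes\alpha$ produces a translate of $-W_{n+k-1}$ in $V^1(\omega_Y\otimes\I_\Gamma)$, for $k\leq g-n+1$. Here $\gv(\omega_Y)=g-n$. So Theorem \ref{main} is also sharp when the minimum defining $r(\F)$ is given by $\gv(\F)$.

\begin{example}\label{basepoints}
If $H^1(N)=0$, then $D\in C_n$ is a base point of $\det N^{[n]}$ exactly when $H^1(N(-D))\neq0$. So $\omega_Y\otimes L\otimes\alpha$ has a base point if and only if $\alpha(p)\in W_n-W_{n-1}$. For $g=2n-1$, that is for $\delta(Y)=n-1$, this holds for every $\alpha$.

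Similarly, for $\alpha$ nontrivial, $\omega_Y\otimes\alpha$ has a base point if and only if $\alpha\in W_n-W_n$. This always holds when $\delta(Y)=n$. Hence the bounds for global generation in Theorem \ref{halphen} below cannot be improved.
\end{example}

\begin{example}\label{special}
Whatever the genus, $np$ is a base point of $\omega_Y\otimes L^{\otimes m}$ for $1\leq m\leq n$. Moreover, $\omega_Y\otimes L^{\otimes(n+1)}$ restricts to $\omega_C(2p)$ on the curve $(n-1)p+C$, so it is not very ample. Thus the general twist cannot be omitted from Theorem \ref{halphen}(i).
\end{example}

\section{\bf Adjoint and paracanonical linear series}

In this section $Y$ is a smooth projective variety of dimension $n\geq1$ and irregularity $q$, and $a:Y\to X$ is its Albanese map. We write $\delta(Y)=\delta(a(Y))$.

For birational statements only very general points matter. For an abelian subvariety $B\subset X$, let $d_B(x)$ be the dimension of $a(Y)\cap(x+B)$ at $x$. Directly from the definition,
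$$\delta(a(Y),x)=\min\,\{\dim B-d_B(x)~|~d_B(x)>0\}.$$
There are countably many $B$. On a dense open set, $d_B(x)$ equals the dimension $d_B$ of the general fiber of $a(Y)$ over its image in $X/B$. So at a very general point of $a(Y)$ the defect is
$$\delta^\circ(Y):=\min\,\{\dim B-d_B~|~d_B>0\}\geq\delta(Y).$$
An \emph{irregular fibration} is a morphism with connected fibers from $Y$ onto a normal variety of maximal Albanese dimension, whose dimension is strictly between $0$ and $n$. The following consequence of \cite{gl} is well known (cf. \cite{cdf}).

\begin{lemma}\label{omega}
If $Y$ has maximal Albanese dimension, then $\gv(a_*\omega_Y)\geq\delta^\circ(Y)$. If in addition $Y$ has no irregular fibrations, then $\delta^\circ(Y)=q-n$.
\end{lemma}

\begin{proof}
Let $Z$ be a component of $V^i(a_*\omega_Y)$, with $i>0$. By Grauert--Riemenschneider vanishing and Serre duality, $H^{n-i}(Y,a^*P^\vee_\xi)\neq0$ for $\xi\in Z$. Let $X/B$ be the dual of $\langle Z\rangle$. By Lemma \ref{GL}, the image of $Y$ in $X/B$ has dimension at most $n-i$, so $d_B\geq i$. Hence $\codim Z\geq\dim B\geq i+\delta^\circ(Y)$.

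Next, suppose that $B\neq X$ and $d_B>0$. Since $a(Y)$ generates $X$, the Stein factorization of $Y\to X/B$ is an irregular fibration. This proves the second assertion.
\end{proof}

\noindent
\textbf{From relative to absolute positivity.}
We say that a line bundle $M$ on $Y$ is \emph{birational over $X$} if there is a dense open set $Y_0\subset Y$ such that $a_*M\to a_*(M|_\Gamma)$ is surjective for every set $\Gamma$ of two distinct points of $Y_0$. If $a$ is generically finite, every line bundle has this property.

\begin{theorem}\label{twists}
Let $M$ be a line bundle on $Y$ such that $a_*M$ is $M$-regular, and put
$$r=\min\{\gv(a_*M),\delta(Y)+1\},\qquad r^\circ=\min\{\gv(a_*M),\delta^\circ(Y)+1\}.$$
Then the following hold for general $\alpha\in\Pic^0(Y)$.
\newline\noindent
(i) If $a^*a_*M\to M$ is surjective, the base locus of $|M\otimes\alpha|$ has codimension at least $r$.
\newline\noindent
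(ii) If $M$ is very ample over $X$ and $r\geq2n+2$, then $M\otimes\alpha$ is very ample.
\newline\noindent
(iii) If $M$ is birational over $X$ and $r^\circ\geq n+2$, then $|M\otimes\alpha|$ defines a birational map onto its image.
\end{theorem}

\begin{proof}
Over the dense open set $\Omega=\Omega(a_*M)$, of dimension $q$, the spaces $H^0(M\otimes\alpha)$ form a vector bundle. So the incidence loci below are degeneracy loci of maps of vector bundles, hence closed.

(i) Let $I\subset Y\times\Omega$ be the set of $(y,\alpha)$ such that $y$ is a base point of $M\otimes\alpha$. Apply Theorem \ref{main} to the surjection $a_*M\to a_*(M|_y)$. It shows that the fibers of $I\to Y$ have dimension at most $q-r$. Thus $\dim I\leq n+q-r$, and the general fiber of $I\to\Omega$ has dimension at most $n-r$.

(ii) The Hilbert scheme $Y^{[2]}$ of subschemes of length two has dimension $2n$. Let $I\subset Y^{[2]}\times\Omega$ be the set of $(\Gamma,\alpha)$ such that $H^0(M\otimes\alpha)\to H^0((M\otimes\alpha)|_\Gamma)$ is not surjective. By hypothesis $a_*M\to a_*(M|_\Gamma)$ is surjective for every $\Gamma$. Theorem \ref{main} with $k=2$ gives
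$$\dim I\leq2n+q-(r-1)<q.$$
So $I$ does not dominate $\Omega$.

(iii) Define $I\subset(Y_0\times Y_0\setminus\Delta)\times\Omega$ in the same way. Let $I'$ be a component of $I$ whose two projections to $Y$ are both dominant. At a very general point $(y,y',\alpha)$ of $I'$, the defect of $a(Y)$ equals $\delta^\circ(Y)$ both at $a(y)$ and at $a(y')$. By Theorem \ref{main}, the fiber of $I'$ over $(y,y')$ has dimension at most $q-(r^\circ-1)\leq q-n-1$. Hence $\dim I'\leq q+n-1$, and the fiber of $I'$ over a general $\alpha$ has dimension less than $n$.

Every other component of $I$ has a non-dominant projection to $Y$. So for general $\alpha$ there is a proper closed subset $Y_1\subset Y$ such that the fiber $I_\alpha$ lies in $(Y_1\times Y)\cup(Y\times Y_1)$. The map given by $|M\otimes\alpha|$ is then defined and injective on $Y_0\setminus Y_1$, hence birational onto its image.
\end{proof}

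\noindent
\textbf{Applications via vanishing theorems.}
Let $L$ be big and nef. The Kawamata--Viehweg theorem, in its absolute and relative forms (\cite{kmm} Theorem 1-2-5), shows that $a_*(\omega_Y\otimes L)$ satisfies I.T. with index $0$. So for $M=\omega_Y\otimes L$ we have $r=\delta(Y)+1$ and $r^\circ=\delta^\circ(Y)+1$. For $M=\omega_Y$ and $Y$ of maximal Albanese dimension, Lemma \ref{omega} gives $r\geq\delta(Y)$ and $r^\circ\geq\delta^\circ(Y)$. When $a$ is finite, every line bundle is globally generated and very ample over $X$. The next two results are therefore special cases of Theorem \ref{twists}.

\begin{theorem}\label{halphen}
Assume that $a$ is finite. Let $L$ be big and nef, and let $\alpha\in\Pic^0(Y)$ be general.
\newline\noindent
(i) The base locus of $\omega_Y\otimes L\otimes\alpha$ has codimension at least $\delta(Y)+1$. This bundle is globally generated if $\delta(Y)\geq n$, and very ample if $\delta(Y)\geq2n+1$.
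\newline\noindent
(ii) The base locus of $\omega_Y\otimes\alpha$ has codimension at least $\delta(Y)$. This bundle is globally generated if $\delta(Y)\geq n+1$, and very ample if $\delta(Y)\geq2n+2$.
\end{theorem}

\begin{theorem}\label{birational}
Assume that $Y$ has maximal Albanese dimension. Let $L$ be big and nef, and let $\alpha\in\Pic^0(Y)$ be general. Then $|\omega_Y\otimes L\otimes\alpha|$ is birational if $\delta^\circ(Y)\geq n+1$, and $|\omega_Y\otimes\alpha|$ is birational if $\delta^\circ(Y)\geq n+2$. If $Y$ has no irregular fibrations, these conditions read $q\geq2n+1$ and $q\geq2n+2$.
\end{theorem}

Theorem \ref{twists} also applies when $a$ has positive dimensional fibers. If the defect is large, a property of the fibers then passes to a general twist on $Y$, with no increase in the multiple.

\begin{corollary}\label{fibers}
Let $\alpha\in\Pic^0(Y)$ be general.
\newline\noindent
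(i) Let $L$ be big and nef. If $\omega_Y\otimes L$ is globally generated over $X$ and $\delta(Y)\geq n$, then $\omega_Y\otimes L\otimes\alpha$ is globally generated.
\newline\noindent
(ii) Let $Y$ be of general type with $\delta^\circ(Y)\geq n+1$, and let $m\geq2$. If the $m$-canonical map of each component of a general fiber of $a$ is birational, then so is the map given by $|\omega_Y^{\otimes m}\otimes\alpha|$.
\end{corollary}

\begin{proof}
Part (i) is immediate. In (ii), the bundle $\omega_Y^{\otimes m}$ is birational over $X$ by generic base change. It remains to recall why $a_*\omega_Y^{\otimes m}$ satisfies I.T. with index $0$. Let $Y'$ be the canonical model of $Y$ \cite{bchm}. It has canonical, hence rational, singularities, so $a$ induces a morphism $b:Y'\to X$, and $a_*\omega_Y^{\otimes m}=b_*\OO(mK_{Y'})$. As $(m-1)K_{Y'}$ is ample, the assertion follows from Kawamata--Viehweg vanishing on $Y'$.
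\end{proof}

\section{\bf Higher order embeddings and the Lefschetz Theorem}

We now assume that the Albanese map $a:Y\to X$ is finite, and put $\delta=\delta(Y)$. Proposition \ref{product} passes from general twists to all twists. Theorem \ref{main} allows one to go back, with a gain of $\delta+1$.

\begin{lemma}\label{boost}
Let $N$ be a line bundle on $Y$ such that $a_*N$ satisfies I.T. with index $0$. Assume that $N\otimes\alpha$ is $k$-generated for all $\alpha\in\Pic^0(Y)$, where $k\geq0$. Then $N$ is continuously $(k+\delta+1)$-generated.
\end{lemma}

\begin{proof}
Let $\Gamma\subset Y$ have length $l\leq k+\delta+1$, and choose $\Gamma'\subset\Gamma$ of length $\min(l,k)$. By hypothesis $a_*(N\otimes\I_{\Gamma'})$ satisfies I.T. with index $0$. It contains $a_*(N\otimes\I_\Gamma)$ with colength at most $\delta+1$. By Theorem \ref{main} the latter sheaf has $\gv\geq0$. So $H^1(N\otimes\I_\Gamma\otimes\alpha)=0$ for general $\alpha$.
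\end{proof}

\begin{theorem}\label{lefschetz}
Let $m\geq2$.
\newline\noindent
(i) If $L_1,\ldots,L_m$ are big and nef, then $\omega_Y^{\otimes m}\otimes L_1\otimes\ldots\otimes L_m$ is $(m-1)(2\delta+1)$-generated.
\newline\noindent
(ii) If $\delta\geq1$, then $\omega_Y^{\otimes m}\otimes\alpha$ is $(2\delta(m-1)-1)$-generated for every $\alpha\in\Pic^0(Y)$.
\end{theorem}

\begin{proof}
Note first that a continuously $1$-generated line bundle is nef: given a curve, some twist of the bundle has a section which does not vanish on it.

(i) By (\ref{cont}), each $M_i=\omega_Y\otimes L_i$ is continuously $(\delta+1)$-generated, hence nef. So $N_j=M_1\otimes\ldots\otimes M_j$ is the product of $\omega_Y$ and a big and nef line bundle, and $a_*N_j$ satisfies I.T. with index $0$.

We show by induction that all twists of $N_j$ are $k_j$-generated, where $k_j=(j-1)(2\delta+1)$. For $j=1$ there is nothing to prove. If this holds for $j$, then $N_j$ is continuously $(k_j+\delta+1)$-generated, by Lemma \ref{boost}. Proposition \ref{product}, applied to $N_j$ and $M_{j+1}$, gives the assertion for $j+1$, since
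$$(k_j+\delta+1)+(\delta+1)-1=k_{j+1}.$$

(ii) By Lemma \ref{omega} and (\ref{cont}), $\omega_Y$ is continuously $\delta$-generated, hence nef. It is also big. Indeed, $a(Y)$ has finite stabilizer because $\delta\geq1$, so it is of general type (\cite{ueno} Theorem 10.9), and so is $Y$. Therefore $a_*\omega_Y^{\otimes j}$ satisfies I.T. with index $0$ for $j\geq2$.

The case $m=2$ follows from Proposition \ref{product}. If all twists of $\omega_Y^{\otimes j}$ are $k$-generated, with $j\geq2$, then Lemma \ref{boost} and Proposition \ref{product} show that all twists of $\omega_Y^{\otimes(j+1)}$ are $(k+2\delta)$-generated. We conclude by induction.
\end{proof}

\begin{remark}
Both bounds are optimal for all $n$, $\delta$ and $m$. Let $C$ be a curve of genus $\delta+1$ and $Y=C^n$, so that $\delta(Y)=\delta$ by Example \ref{defects}. For a nonzero effective divisor $\Gamma$ on $C$, the residue theorem shows that the sections of $\omega_C(\Gamma)$ do not surject onto $\omega_C(\Gamma)|_\Gamma$.

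For (i), take the $L_i$ to be exterior products of line bundles of degree one. They can be chosen so that the bundle in (i) restricts to $\omega_C(\Gamma)$ on a factor $C$, with $\deg\Gamma=(m-1)(2\delta+1)+1$. For (ii), take $\Gamma\in|\omega_C^{\otimes(m-1)}|$, which has degree $2\delta(m-1)$.
\end{remark}

\end{document}
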